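\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\mmm}{{\bf m}}
\newcommand{\www}{\widetilde}
\newcommand{\ppp}{\partial}
\newcommand{\ddd}{{\rm d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\numberwithin{equation}{section}

\begin{document}

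\title[Torelli results for superisolated singularities]
{Brieskorn lattices and Torelli results\\ for superisolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling conjectured that an isolated hypersurface singularity is determined
within its $\mu$-homotopy class by its Brieskorn lattice, Milnor lattice and
Seifert form. This is proved for the superisolated surface singularities
whose projective tangent cone has many nodes and only quasihomogeneous
singular points. The tangent cone may be any nodal curve of degree $d\geq 12$
with rational components, any irreducible nodal curve of genus up to about
$d^2/16$, or any line arrangement to which enough general lines have been
added. No genericity is needed within these $\mu$-homotopy classes.
For $d\geq 12$ lines with only double points the stronger conjecture for
marked singularities is proved as well.
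\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{c1}

\noindent
The subject of this paper is the reconstruction of a singularity from its
periods. A {\it singularity} is a holomorphic function germ
$f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point. We use the
notations of \cite{He11}. The Milnor lattice, the Seifert form, the monodromy
and the intersection form make up the tuple $ML(f)=(Ml(f),L,M_h,I)$.
The Brieskorn lattice is $H_0''(f)$, and $LBL(f)$ is the isomorphism class
of $ML(f)$ together with $H_0''(f)$. In \cite{He11} Hertling constructed the
moduli space $M_\mu^{mar}(f_0)$ of marked singularities in the
$\mu$-homotopy class of $f_0$ and a period map $BL$ on it.
There are two global Torelli type conjectures.

\begin{conjecture}\label{t1.1}
{\rm \cite[conjectures 5.4 and 5.3]{He11}}

(a) Two $\mu$-homotopic singularities $f$ and $g$ with $LBL(f)=LBL(g)$ are
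right equivalent.

(b) The map $BL:M_\mu^{mar}(f_0)\to D_{BL}(f_0)$ is injective.
\end{conjecture}

Injectivity is meant here on points. Part (b) implies part (a). Part (b) was
proved in \cite{He11} for the simple singularities, for $22$ exceptional
families and for the Brieskorn-Pham singularities with pairwise coprime
exponents. Gauss and Hertling \cite{GH17}\cite{GH18} extended it to all
singularities of modality $\leq 2$. Part (a) is also known for the class of
the cones over smooth cubic surfaces, and it holds generically in many
semiquasihomogeneous classes, see \cite[theorem 5.6]{He11}.
Beyond modality $2$, these results start from a quasihomogeneous singularity.

We treat a class of a different kind. From now on $n=2$. Write
$f=\Phi+f_{d+1}+f_{d+2}+\dots$ as a sum of homogeneous polynomials, with
$\Phi\neq 0$ of degree $d$. The curve $C=\{\Phi=0\}\subset\P^2$ is called the
{\it tangent cone}. Following Luengo \cite{Lu87}, $f$ is {\it superisolated}
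of degree $d$ if $C$ is reduced and $f_{d+1}$ vanishes at no singular point
of $C$. See \cite{ALM06} for a survey.

\begin{definition}\label{t1.2}
Let $C\subset\P^2$ be a reduced curve of degree $d$ with irreducible components
$C_i$ of degrees $d_i$. Let $Z$ be the set of nodes of $C$, and let $n_i$ be
the number of local branches of $C_i$ at points of $Z$.
The curve $C$ is {\it admissible} if all its singular points are
quasihomogeneous and if there is an odd integer $m\geq 1$ with
$$d\geq 8m+4\qquad\textup{and}\qquad n_i\geq (d-3-m)\,d_i+3\quad\textup{for all }i.$$
\end{definition}

\begin{theorem}\label{t1.3}
Let $f$ be a superisolated singularity whose tangent cone $C$ is admissible.

(a) Any singularity $g$ in three variables with $LBL(g)=LBL(f)$ is right
equivalent to $f$.

(b) If $C$ has only simple singularities or is a union of lines, then
conjecture \ref{t1.1} (a) is true for the whole $\mu$-homotopy class of $f$.

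(c) If $C$ consists of $d\geq 12$ lines and has only nodes, then conjecture
\ref{t1.1} (b) is true for the $\mu$-homotopy class of $f$.
\end{theorem}

A nodal curve of degree $d\geq12$ with rational components is admissible.
So is an irreducible nodal curve of genus $<md/2$, with $m$ as in definition
\ref{t1.2}. Any curve with quasihomogeneous singular points becomes admissible
after adding general lines. In this way part (b) covers classes with singular
$\mu$-constant strata (examples \ref{t7.1}). None of these singularities is
semiquasihomogeneous, and their monodromies have eigenvalues whose
multiplicities grow like $d^2$. In part (a), $g$ is not assumed to be
$\mu$-homotopic to $f$.

The proofs in \cite{He11}\cite{GH17}\cite{GH18} use normal forms and compute
the automorphism group of $ML(f)$. The proof here does neither. Each node of
$C$ gives a cyclic chain of $d+1$ spheres in the Milnor fiber, as in the
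hyperbolic singularities $T_{pqr}$. These chains can be recognized in $ML(f)$.
The leading term of the period of a form over such a sphere is the value of
the form at the node. In this way the Brieskorn lattice gives the positions
of the nodes, and later terms give the jet of $f$ up to order about $7d/4$.
The remaining terms of $f$ are found with the residue pairing.

The theorem does not cover all superisolated singularities, and the
conjectures remain open in general. For admissible curves other than those in
part (c), the method does not exclude automorphisms of $(ML(f),H_0''(f))$
which, even up to sign, come from no symmetry of $f$.

Section \ref{c2} collects the facts on Brieskorn lattices which we need.
Section \ref{c3} studies superisolated singularities and admissible curves.
Section \ref{c4} describes cycles and their periods. Section \ref{c5} recovers
$\Phi$. Section \ref{c6} completes the proof of part (a). Section \ref{c7}
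gives examples and proves (b) and (c).

\section{Review on Brieskorn lattices}\label{c2}

\noindent
Let $\OO=\C\{x_0,x_1,x_2\}$, with maximal ideal $\mmm$, and put $\mmm^j=\OO$
for $j\leq 0$. Let $S_j$ be the space of homogeneous polynomials of degree $j$,
and let $\ddd x=\ddd x_0\land\ddd x_1\land\ddd x_2$. The Jacobi ideal of a
singularity $f$ is $J_f$, and $\Res_f:\OO/J_f\to\C$ is the Grothendieck
residue. For $a\in\OO$ and $\gamma\in Ml(f)$ consider the period
$$\Pi^f(\gamma,a)(\tau):=\int_{\gamma(\tau)}\frac{a\,\ddd x}{\ddd f}.$$
It defines a section $[a]_f$ of the cohomology bundle, and $H_0''(f)$ is the
set of all $[a]_f$. Let $C^\alpha$ be the space of elementary sections of
order $\alpha$, that is, of sections whose periods lie in
$\tau^\alpha\C[\log\tau]$. Let $V^\alpha$ and $V^{>\alpha}$ be the spaces of
sections with components only of orders $\geq\alpha$ respectively $>\alpha$.
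Then $V^1\subset H_0''(f)\subset V^{>-1}$. Put
$$\VV:=V^{>-1}/V^1=\bigoplus_{|\alpha|<1}C^\alpha,\qquad
\LL(f):=H_0''(f)/V^1\subset\VV.$$
The lowest components of the elements of $\LL(f)$ span the graded subspace
$\gr\LL(f)\subset\VV$. It is equivalent to the Hodge filtration.

Choose an embedded resolution of $f^{-1}(0)$ which is an isomorphism outside
$0$ and factors through the blow up of $0$. For an exceptional divisor $D$ let
$v_D$ be its valuation and $k_D=v_D(\ddd x)+1$ its log discrepancy. Define
$$w(a):=\min_D\frac{k_D+v_D(a)}{v_D(f)}-1.$$

\begin{theorem}\label{t2.1}
(a) {\rm \cite{Va82}} For $\alpha\leq 0$ one has
$[a]_f\in V^{>\alpha}\iff w(a)>\alpha$. The multiplicity of $\alpha\leq 0$ in
the spectrum is $\dim\{w\geq\alpha\}/\{w>\alpha\}$. The colength of the ideal
$\{w>0\}$ is the geometric genus $p_g$ of $f^{-1}(0)$.

(b) {\rm \cite[III]{AGV88}} In a $\mu$-constant family the spectrum is
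constant. If the family is $f_t=f+tr$, then the components of $[a]_{f_t}$ are
holomorphic in $t$, and
\begin{equation}\label{2.1}
\ppp_t[a]_{f_t}=-\ppp_\tau[ra]_{f_t}.
\end{equation}

(c) {\rm \cite{He99}\cite[ch. 10]{He02}} The space $\VV$ carries a symplectic
form $\omega$ which is determined by $ML(f)$ and which pairs $C^\alpha$ only
with $C^{-\alpha}$. The subspaces $\LL(f)$ and $\gr\LL(f)$ are Lagrangian.
If $[a]_f\in V^{>0}$, then
$\omega(\ppp_\tau[a]_f,[b]_f)=\Res_f(ab)$.

(d) {\rm \cite{He99}} The automorphisms of $ML(f)$ which respect $\gr\LL(f)$
form a finite group.
\end{theorem}

Up to a constant, $\omega$ is the coefficient of $\ppp_\tau^{-2}$ in K.~Saito's
higher residue pairing. Part (d) holds because these automorphisms respect a
polarized mixed Hodge structure.

\section{Superisolated singularities and admissible curves}\label{c3}

\noindent
Let $\www B$ be the blow up of $(\C^3,0)$, with exceptional divisor $E=\P^2$
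and a local equation $s$ of $E$. A singularity $f$ of multiplicity $d$ is
locally $s^d\www f$, and $\www X=\{\www f=0\}$ is the strict transform. It is
smooth if and only if $f$ is superisolated. If $\www k_D$ denotes the log
discrepancy with respect to $\www B$, then
\begin{equation}\label{3.1}
k_D+j\,v_D(\mmm)-c\,v_D(f)=\www k_D+(j+2-cd)\,v_D(s)-c\,v_D(\www f).
\end{equation}
The superisolated singularities with a fixed tangent cone form a connected
$\mu$-constant family \cite{Lu87}. We put
$$\nu_j:=j+3-d,\qquad \alpha_j:=\nu_j/d.$$

\begin{lemma}\label{t3.1}
Let $f$ be superisolated of degree $d$, and let $-1\leq j\leq d-3$.

(a) $a\in\mmm^{j+1}\iff [a]_f\in V^{>\alpha_j}$. In particular $p_g=\binom d3$.

(b) Let $f_t=f+tr$ with $r\in\mmm^{d+2}$. For $a\in\mmm^j$ the class of
$[a]_{f_t}$ modulo $V^{>\alpha_j}$ is independent of $t$. Also $\gr\LL(f_t)$
is independent of $t$.
\end{lemma}

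\begin{proof}
(a) If $a\notin\mmm^{j+1}$, the divisor $E$ gives $w(a)\leq\alpha_j$. For the
converse use \eqref{3.1} with $j+1$ in place of $j$ and with
$c=(j+3)/d\leq1$. The right hand side is $\www k_D-c\,v_D(\www f)$. It is
positive because $\www X$ is smooth.

(b) For $a'\in\mmm^{j+1}$, $r'\in\mmm^{d+1}$ and small $t'$, part (a) gives
$[a']_{f_t+t'r'}\in V^{>\alpha_j}$. Differentiating in $t'$ shows
$\ppp_\tau[r'a']_{f_t}\in V^{>\alpha_j}$. As $ra$ is a sum of such products
$r'a'$, the first claim follows from \eqref{2.1}. Together with (a) it shows
that $\gr\LL(f_t)$ is constant in all orders $\leq0$. A graded Lagrangian
subspace is determined by its part of orders $\leq 0$.
\end{proof}

\begin{lemma}\label{t3.2}
Let $f$ be superisolated of degree $d$, and let all singular points of $C$ be
quasihomogeneous.

(a) $J_f\OO_{\www B}=s^{d-1}\II$ for an ideal sheaf $\II$ which contains $s$ and
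has finitely many zeros. At a node of $C$, $\II$ is the maximal ideal.

(b) $\mmm^{3d-4}\subset J_f$, and $J_f\cap\mmm^{l}\subset\mmm^{l-d}J_f$ for
all $l$.

(c) If $r\in\mmm^{d+5}$ and $a\in\mmm^{3d-6}$, then $\Res_{f+r}(a)=\Res_f(a)$.
\end{lemma}

\begin{proof}
(a) In the chart $x=(s,sy,sz)$ one has
$\II=(\www f_y,\www f_z,d\cdot\www f+s\www f_s)$. Its zeros are the singular
points of $C$. At such a point $\www f=q(y,z)+sh$ with a unit $h$, and
$q=\vartheta(q)$ for a vector field $\vartheta$ in $y,z$ which vanishes at the
point. Then $d\cdot\www f+s\www f_s-d\cdot\vartheta(\www f)$ is $s$ times a
unit. So $\II=(s,q_y,q_z)$.

(b) Write $\OO(l)=\OO_{\www B}(-lE)$. Then $H^0(\OO(l))=\mmm^l$ and
$H^1(\OO(l))=0$. The group $H^2(\OO(l))$ vanishes for $l\geq-2$, and it always
injects into $H^2(\OO(l-1))$. By (a) the Koszul complex of the partial
derivatives resolves $\II$. It gives exact sequences
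$$0\to\mmm^{l-d}J_f\to H^0(\II(l-1))\to H^2(\OO(l-3d+2)),$$
which are compatible with decreasing $l$. As $s\in\II$, any $a\in\mmm^l$ lies in
the middle group. Its image on the right is zero if $l\geq3d-4$. It is also zero
if $a\in J_f$, as one sees by decreasing $l$ to a value $\leq d$.

(c) By (b), $x_i^{3d-4}=\sum_j a_{ij}\ppp_jf$ with $a_{ij}\in\mmm^{2d-4}$. Then
$\sum_ja_{ij}\ppp_j(f+r)=x_i^{3d-4}+r_i$ with $r_i\in\mmm^{3d}$. By the
transformation law, $\Res_{f+r}(a)$ is the coefficient of $(x_0x_1x_2)^{-1}$ in
the expansion of $a\det(a_{ij})/\prod_i(x_i^{3d-4}+r_i)$ in powers of the $r_i$.
A term which involves some $r_i$ has total degree at least
$(3d-6)+(6d-12)-(9d-12)+4=-2$, so it does not contribute.
\end{proof}

For an admissible curve we fix $m$ and put $e:=d-3-m$. Then
\begin{equation}\label{3.2}
e\leq d-4,\qquad 2e\geq d+4,\qquad 4e\geq 3d-6,\qquad 2|Z|>ed.
\end{equation}
Let $F_\Phi=\{\Phi=1\}\subset\C^3$. For $\gamma\in H_2(F_\Phi,\Z)$ and $a\in S_j$
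put $\langle\gamma,a\rangle:=\int_\gamma a\,\ddd x/\ddd\Phi$.

\begin{lemma}\label{t3.3}
Let $C=\{\Phi=0\}$ be admissible.

(a) A form of degree $\leq e$ which vanishes on $Z$ is zero.

(b) A form of degree $\leq 2e$ which is singular at all points of $Z$ is
divisible by $\Phi$.

(c) For $j\leq e$ the map $S_j\to H^2(F_\Phi,\C)$,
$a\mapsto\langle\,\cdot\,,a\rangle$, is injective.

(d) The pair $(\P^2,\frac5dC)$ is log canonical.
\end{lemma}

\begin{proof}
(a)+(b) Since $n_i>ed_i$, B\'ezout's theorem shows that the form vanishes on
each $C_i$.

(c) We use a theorem of M.~Saito \cite{Sa16}: if a projective hypersurface has
only isolated quasihomogeneous singularities, then its pole order spectral
sequence degenerates at $E_2$. In the degrees considered here this says that
the kernel in (c) consists of the divergences of the vector fields $\xi$ with
coefficients in $S_{j+1}$ and with $\xi(\Phi)=0$.

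Such a field induces a section of $T_{\P^2}(j)$ which is tangent to $C$. It lifts
to a section of $T_{\www C_i}(j)$ on the normalization $\www C_i$, and the lift
vanishes at the $n_i$ points over $Z$. This line bundle has degree
$\leq 2+jd_i<n_i$. So the section of $T_{\P^2}(j)$ vanishes along $C$, and the
minors $x_k\xi_l-x_l\xi_k$ are divisible by $\Phi$. They have degree $j+2<d$,
so they are zero. Thus $\xi$ is a multiple of the Euler field, and
$\xi(\Phi)=0$ gives $\xi=0$.

(d) If $C$ has $k$ components, the genus formula gives
$2\sum_P\delta_P\leq d(d-3)+2k$, whereas $2|Z|\geq ed+3k$. So a singular point
outside $Z$ has a multiplicity $l$ with $l(l-1)<md\leq d(d-4)/8$. This implies
$l\leq 2d/5$, which also holds for the nodes. The log canonical threshold at a
point of multiplicity $l$ is at least $2/l$.
\end{proof}

\begin{proposition}\label{t3.4}
Let $f$ be superisolated of degree $d$ with admissible tangent cone $C$. Let $g$
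be a singularity in three variables with the same spectrum. Then $g$ is
superisolated of degree $d$, and its tangent cone $C'$ satisfies
$\chi(C')=\chi(C)$.
\end{proposition}

\begin{proof}
By lemma \ref{t3.3} (d) and inversion of adjunction \cite[5.4]{KM98}, the pair
$(\www B,E+\frac5d\www X)$ is log canonical. With \eqref{3.1} and lemma
\ref{t3.1} (a) it follows that the spectrum of $f$ begins with
$\alpha_0,\alpha_1,\alpha_2$, with multiplicities $1,3,6$.

Now consider the function $w$ of $g$. Multiplication by $\mmm$ strictly
increases it. So the multiplicities give $\{w>\alpha_0\}=\mmm$ and
$\{w>\alpha_1\}=\mmm^2$, and
$$\min_D\frac{k_D+j\,v_D(\mmm)}{v_D(g)}=\frac{j+3}{d}\qquad\textup{for }j=0,1,2.$$
A divisor $D$ which attains the minimum for $j=1$ must attain it for $j=0$ and
$j=2$ as well. So $k_D=3v_D(\mmm)$ and $v_D(g)=d\cdot v_D(\mmm)$. The first
equation says $\www k_D=v_D(s)$, which holds only for $D=E$. Therefore $g$ has
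multiplicity $d$.

The ideal $\{w>0\}$ lies in $\mmm^{d-2}$ and has colength $\binom d3$. So it
equals $\mmm^{d-2}$. By \eqref{3.1}, $\www k_D>v_D(\www g)$ for all exceptional
$D$. Thus the strict transform of $g^{-1}(0)$ forms a purely log terminal pair
with $\www B$, and it has only rational double points \cite[5.4]{KM98}.
Let $b$ be the number of curves in their minimal resolution. This is a
resolution of $g^{-1}(0)$ with $K^2=-d(d-2)^2$. Laufer's formula \cite{La77} and
A'Campo's formula \cite{AC75} give
$$\mu+1=12p_g-d(d-2)^2+\chi(C')+b,\qquad
1+\textup{trace}\,M_h^d=d\,(3-\chi(C')).$$
The same formulas hold for $f$, with $C$ and with $b=0$. The spectrum determines
$\mu$, $p_g$ and the trace. So $\chi(C')=\chi(C)$ and $b=0$.
\end{proof}

\section{Cycles and their periods}\label{c4}

\noindent
In this section $f$ is superisolated of degree $d\geq5$. The radical of $I$ is
$\Rad=\ker(M_h-\id)$. Periods over classes in $\Rad$ are holomorphic at
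$\tau=0$. We need two kinds of cycles.

First, the substitution $x\mapsto\tau^{1/d}x$ turns $f=\tau$ into a small
perturbation of $\Phi=1$. This gives a monodromy equivariant map
$H_2(F_\Phi,\Z)\to Ml(f)$. Its image is called $A$. For
$\gamma\in H_2(F_\Phi,\Z)$ and $a\in\mmm^j$ with part $a_j$ of degree $j$,
\begin{equation}\label{4.1}
\Pi^f(\gamma,a)\in\langle\gamma,a_j\rangle\,\tau^{\alpha_j}
+\tau^{\alpha_{j+1}}\C\{\tau^{1/d}\}.
\end{equation}

Second, let $P\in Z$. By the Morse lemma with a parameter, there are coordinates
$(s,y,z)$ on $\www B$ centered at $P$ with $f=s^d(yz+s)$. We call them
{\it adapted}. Define $p\in\C^3$ and $\kappa\in\C^*$ by
$$p=(x/s)(P),\qquad \ddd x=(\kappa+\dots)\,s^2\,\ddd s\land\ddd y\land\ddd z.$$
Then $p$ spans the line $P$, and $f_{d+1}(p)=1$. Up to sign, $\kappa$ is
determined by $p$ and the Hessian of $\Phi$ at $p$.

Let $\zeta=\exp(2\pi i/(d+1))$. The fiber $f=\tau$ is $yz=\tau s^{-d}-s$. The
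circles $|y|=|z|$ over the circular arc from $s=\tau^{1/(d+1)}$ to
$s=\zeta\tau^{1/(d+1)}$ form a sphere $\gamma_P$. The spheres
$\gamma_P,M_h\gamma_P,\dots,M_h^d\gamma_P$ form a cyclic chain of
$(-2)$-spheres, and $M_h^{d+1}\gamma_P=\gamma_P$. Chains for different nodes are
disjoint.

With a suitable orientation, the period of
$s^{l-1}y^kz^{k'}\ddd s\land\ddd y\land\ddd z$ over $\gamma_P$ is zero for
$k\neq k'$, and for $k=k'$ it is
$2\pi i\int s^{l-d-1}(\tau s^{-d}-s)^k\ddd s$. This is a multiple of
$\tau^{(l+k-d)/(d+1)}$. Let $0\leq j\leq d-4$ and $a\in s^j\OO_{\www B,P}$. Let
$a_j$ be the leading part of $a$, a homogeneous function of degree $j$ near the
line $P$. Then
\begin{equation}\label{4.2}
\Pi^f(\gamma_P,a)=2\pi i\,\frac{\zeta^{\nu_j}-1}{\nu_j}\,\kappa\,a_j(p)\,
\tau^{\nu_j/(d+1)}+O\big(\tau^{\nu_{j+1}/(d+1)}\big).
\end{equation}
Here $\nu_j<0$ and $\zeta^{\nu_j}\neq1$. The changes $y\leftrightarrow z$ and
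$(s,y)\mapsto(\zeta s,\zeta y)$ of adapted coordinates replace $\gamma_P$ by
any of the $2(d+1)$ classes $\pm M_h^i\gamma_P$. These classes correspond
bijectively to the $2(d+1)$ possible pairs $(p,\kappa)$.

Let $q_P$ be a local equation of $C$ at a singular point $P$, with Milnor number
$\mu_P$, monodromy $M_P$ and characteristic polynomial $\Delta_P$. The
characteristic polynomial of $M_h$ is \cite{Si90}\cite{Ar94}
\begin{equation}\label{4.3}
\frac{(t^d-1)^{\chi}}{t-1}\prod_P\Delta_P(t^{d+1}),\qquad
\chi:=\chi(\P^2-C)=d^2-3d+3-\sum_P\mu_P.
\end{equation}

\begin{lemma}\label{t4.1}
(a) $A\cong H_2(F_\Phi,\Z)$ is a primitive sublattice, and $\Rad\subset A$.

(b) The classes $\gamma\in Ml(f)$ with $M_h^{d+1}\gamma=\gamma$,
$I(\gamma,\gamma)=-2$ and $I(\gamma,M_h\gamma)\neq0$ are, modulo $\Rad$,
precisely the classes $\pm M_h^i\gamma_P$ with $P\in Z$.

(c) If all singular points of $C$ are quasihomogeneous, then
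$A=\ker(M_h^d-\id)$.
\end{lemma}

\begin{proof}
(a) We may deform $f$ to $\Phi+\ell^{d+1}$ with a general linear form $\ell$,
and use the decomposition of the Milnor fiber $F$ from \cite{Si90}. The
discriminant of the map $(\Phi,\ell)$ consists of the axis $\Phi=0$ and of curves
$\Phi=c\,\ell^d$. So $\ell|_F$ has inner critical values of size $|\tau|^{1/d}$
and the $d+1$ outer critical values $\zeta^i\tau^{1/(d+1)}$. The preimage
$F_{in}$ of a disk which contains just the inner ones is homotopy equivalent to
$F_\Phi$. Over each outer one lies a copy of each singularity of $C$. Hence
$$H_3(F,F_{in})=0,\qquad H_2(F,F_{in})=\bigoplus_{i=0}^d\bigoplus_PMl(q_P).$$
So $H_2(F_\Phi,\Z)$ embeds primitively. Its invariant part has rank
$b_2(\P^2-C)=b_1(C)$. The rank of $\Rad$ is the first Betti number of the link,
which is also $b_1(C)$, because $\www X$ is a resolution with exceptional curve
$C$. Thus $\Rad\subset A$.

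(b) We keep $f=\Phi+\ell^{d+1}$ for a moment. With $s=\ell$, the fiber near $P$
is $q_P=\tau s^{-d}-s$. Rotating $\tau$ by the angle $(d+1)\theta$ and $s$ by
$\theta$ rotates $q_P$ by $\theta$. So $M_h$ permutes the $d+1$ summands of
$H_2(F,F_{in})$ cyclically, and $M_h^{d+1}$ acts by the $M_P$. Put
$\Lambda=\bigoplus_P\ker(M_P-\id)$. A class $\gamma\in\ker(M_h^{d+1}-\id)$ maps
to a tuple $(\beta_0,\dots,\beta_d)\in\Lambda^{d+1}$. Here $\sum_i\beta_i=0$,
because $\sum_iM_h^i\gamma\in\Rad\subset A$. The tuple vanishes only if
$\gamma\in A$, and then $\gamma\in\Rad$ since $M_h^d=\id$ on $A$.

Conversely, transporting a cycle in $\Lambda$ along the arc between two
neighbouring outer critical values gives a class in $\ker(M_h^{d+1}-\id)$. These
classes generate all tuples with sum zero. Over a slit annulus which contains
the outer critical values, the part of $F$ near $P$ is topologically the Milnor
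fiber of $q_P+s^{d+1}$. The Thom-Sebastiani formula for the Seifert form
\cite[I.2.7]{AGV88} therefore gives
$$I(\gamma,\gamma)=-\sum_{i=0}^dQ(\beta_i),$$
where $Q$ is, up to sign, the sum of the Seifert forms of the $q_P$ on $\Lambda$.
If $B_1,\dots,B_r$ are the branches at $P$, then $\ker(M_P-\id)$ is generated by
the boundary circles $K_1,\dots,K_r$, and
$$Q\Big(\sum_k c_kK_k\Big)=\sum_{k<l}(B_k\cdot B_l)(c_k-c_l)^2.$$
This takes the value $1$ only if $P$ is a node. Hence the $(-2)$-vectors in
$\ker(M_h^{d+1}-\id)/\Rad$ form a root system of type $(A_d)^{|Z|}$.

This conclusion holds for every superisolated $f$ with tangent cone $C$. The
chains of spheres generate a subsystem of the same type, so they generate all
roots. In each copy of $A_d$, the roots $\gamma$ with $I(\gamma,M_h\gamma)\neq0$
are the $\pm M_h^i\gamma_P$.

(c) Let $\epsilon^d=1$ and $\epsilon\neq1$. Let $m_\epsilon$ be the multiplicity
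of $\epsilon$ as a root of $\prod_P\Delta_P$, and let
$b_\epsilon=\dim H_1(F_\Phi,\C)_\epsilon$. Artal Bartolo \cite{Ar94} determined
the Jordan form of $M_h$. If all $M_P$ have finite order, his result says that
the blocks for $\epsilon$ have size $\leq2$ and that $m_\epsilon-b_\epsilon$ of
them have size $2$. By \eqref{4.3},
$$\dim\ker(M_h-\epsilon\id)=\chi+b_\epsilon=\dim H_2(F_\Phi,\C)_\epsilon.$$
With (a) this proves (c). For a nodal curve $m_\epsilon=0$, and \eqref{4.3}
suffices.
\end{proof}

\section{Recovering the initial form}\label{c5}

\noindent
In this section and the next, $f$ is superisolated with admissible tangent cone,
and $\psi:ML(f)\to ML(g)$ is an isomorphism which maps $H_0''(f)$ to $H_0''(g)$.
By proposition \ref{t3.4}, $g$ is superisolated of degree $d$. If
$\psi[a]_f=[a']_g$, then
\begin{equation}\label{5.1}
\Pi^g(\psi\gamma,a')=\Pi^f(\gamma,a)\qquad\textup{for all }\gamma\in Ml(f).
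\end{equation}
By lemma \ref{t3.1} (a), the assignment $a\mapsto a'$ induces isomorphisms
$\psi_j:S_j\to S_j$ on leading parts, for $0\leq j\leq d-3$. Whenever we apply a
coordinate change to $f$ or $g$, we compose $\psi$ with the induced isomorphism.

\begin{definition}\label{t5.1}
The triple $(f,g,\psi)$ is {\it normalized} if the following holds.

(i) The initial form of $g$ is $\Phi$.

(ii) For each $P\in Z$ there are adapted coordinates for $f$ and for $g$ with
the same pair $(p,\kappa)$, such that the spheres satisfy
$\psi\gamma_P\equiv\gamma_P'$ modulo $\Rad$.

(iii) $\psi_j=\id$ for $0\leq j\leq e$.
\end{definition}

Coordinate changes which are tangent to the identity preserve these conditions.

\begin{proposition}\label{t5.2}
After a linear coordinate change in $g$, one of the triples $(f,g,\pm\psi)$ is
normalized.
\end{proposition}

\begin{proof}
By lemma \ref{t4.1} (b), $\psi$ induces a bijection $P\mapsto P'$ between the
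nodes of the two tangent cones. We choose adapted coordinates with
$\psi\gamma_P\equiv\gamma'_{P'}$ modulo $\Rad$. Then \eqref{4.2} and \eqref{5.1}
give
\begin{equation}\label{5.2}
\kappa'\cdot(\psi_ja)(p')=\kappa\cdot a(p)\qquad
\textup{for }a\in S_j,\ j\leq e.
\end{equation}
The map $\psi_0$ is a number $c\neq0$, so $\kappa=c\kappa'$ at every node. The
case $j=1$ now shows that the transpose of $c^{-1}\psi_1$ sends each $p'$ to $p$.
After this linear coordinate change, $p'=p$ for all nodes. We keep the name $c$
for the new $\psi_0$. By \eqref{5.2} and lemma \ref{t3.3} (a), $\psi_j=c\cdot\id$
for $j\leq e$. By lemma \ref{t3.3} (b), the initial form of $g$ is $\lambda\Phi$
for some $\lambda\in\C^*$. It suffices to show $\lambda=1$, because then
$\kappa'=\pm\kappa$ and $c=\pm1$.

Join $f$ to $g$ by a path of superisolated singularities with tangent cone $C$.
Let $\iota:ML(f)\to ML(g)$ be the parallel transport, and let
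$\rho=\iota^{-1}\psi$. By lemma \ref{t4.1} (c), $\rho(A)=A$. On cycles in
$F_\Phi$ the transport is the homothety by some number $\theta$ with
$\theta^d=\lambda^{-1}$. So \eqref{4.1} and \eqref{5.1} give
\begin{equation}\label{5.3}
\langle\rho\gamma,a\rangle=\eta_j\langle\gamma,a\rangle\quad
\textup{with}\quad\eta_j:=c^{-1}\lambda\,\theta^{-\nu_j}
\end{equation}
for $\gamma\in A$, $a\in S_j$ and $j\leq e$. Let $H_j\subset Ml(f)\otimes\C$ be
the generalized eigenspace of $M_h$ for $\exp(2\pi i\alpha_j)\neq1$. By lemma
\ref{t3.3} (c), $\eta_j$ is an eigenvalue of $\rho|_{H_j}$ of multiplicity at
least $\dim S_j$. By \eqref{4.3}, $\dim H_j\leq d^2-3d+3-|Z|$.

Let $e-m\leq j\leq e$. Then $2\dim S_j\geq(d-1-2m)(d-2-2m)$. With $2|Z|>ed$ and
$d\geq8m+4$ one finds
$$2\,(2\dim S_j-\dim H_j)>(d-m)(d-8m)-3d+12m-2>0.$$
So $\eta_j$ occupies more than half of $H_j$. This has two consequences. First,
$\eta_j$ is an algebraic integer which is fixed by the Galois group over the
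cyclotomic field $K=\Q(\exp(2\pi i/d))$, so $\eta_j\in K$. Second, $\rho$ respects
the nondegenerate hermitian form which $I$ defines on $H_j$. So
$1/\overline{\eta_j}$ has the same multiplicity as $\eta_j$, and $|\eta_j|=1$.
Therefore $\eta_j$ is a root of unity in $K$.

Hence $\theta=\eta_{e-1}/\eta_e$ is a root of unity in $K$. If $d$ is even, this
gives $\lambda=1$. If $d$ is odd, it gives $\lambda=\pm1$, and also
$\eta_j^d=\pm1$. In that case $\nu_e=-m$ and $\nu_{e-m}=-2m$ show that $H_e$ and
$H_{e-m}$ are Galois conjugate. So $\eta_e$ and $\eta_{e-m}$ are conjugate, and
their $d$-th powers agree. This says $\lambda^m=1$. As $m$ is odd, $\lambda=1$.
\end{proof}

\section{Proof of theorem \ref{t1.3} (a)}\label{c6}

\noindent
Now $(f,g,\psi)$ is normalized. Write $r=g-f=\sum_l r_l$ with $r_l\in S_l$. We
call $f$ and $g$ {\it $k$-close} if $r\in\mmm^{d+k}$ and $r_{d+k}$ vanishes on
$Z$. They are $1$-close, as $f_{d+1}(p)=g_{d+1}(p)=1$ at each node.

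\begin{lemma}\label{t6.1}
Let $f$ and $g$ be $k$-close with $1\leq k\leq2e-d$. After a coordinate change in
$f$ which is tangent to the identity, they are $(k+1)$-close.
\end{lemma}

\begin{proof}
Note that $k+1\leq e$ by \eqref{3.2}.

{\bf Step 1, comparison at the nodes.}
Let $P\in Z$. The function $r/s^{d+k}$ vanishes at $P$. By lemma \ref{t3.2} (a),
applied locally to $f+tr$, one can write $r=\xi_t(f+tr)$ for $t\in[0,1]$, with
vector fields $\xi_t\in\sum_is^{k+1}\OO_{\www B,P}\,\ppp_{x_i}$. They are
holomorphic on $\www B$ and vanish on $E$. Integrating them gives an automorphism
$\varphi_P$ of the germ $(\www B,P)$ with
$$g=f\circ\varphi_P,\qquad x\circ\varphi_P=x+\xi_P(x)+O(s^{k+2}).$$
Here $\xi_P$ is a vector field near the line $P$ whose coefficients are
homogeneous of degree $k+1$. The map $\varphi_P$ pulls adapted coordinates for
$f$ back to adapted coordinates for $g$ with the same $(p,\kappa)$.

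Let $a\in S_j$ with $j\in\{0,1\}$, and let $\psi[a]_f=[a']_g$. Then
$$\varphi_P^*(a\,\ddd x)=\big(a+\xi_P(a)+a\dv\xi_P+O(s^{j+k+1})\big)\ddd x.$$
By \eqref{5.1} and definition \ref{t5.1} (ii), the periods of this form and of
$a'\ddd x$ over $\gamma'_P$ differ by a bounded function. Apply \eqref{4.2} to the
difference of the two forms. In each degree $<j+k$ it shows that the leading part
of $a'-a$ vanishes on $Z$, so this part is zero by lemma \ref{t3.3} (a). In degree
$j+k$ it gives
\begin{equation}\label{6.1}
a'\equiv a+T(a)\bmod\mmm^{j+k+1},\qquad
T(a)(p)=(\xi_P(a)+a\dv\xi_P)(p),
\end{equation}
with a polynomial $T(a)\in S_{j+k}$ which is independent of $P$.

Thus the polynomial vector field $\xi=\sum_i(T(x_i)-x_iT(1))\ppp_{x_i}$ satisfies
$\xi(p)=\xi_P(p)$ at all nodes. Replace $f$ by $f\circ(\id+\xi)$. The germs stay
$k$-close, and $\xi_P$ is replaced by $\xi_P-\xi$. So from now on $\xi_P(p)=0$,
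and \eqref{6.1} holds with a new $T$.

{\bf Step 2, consequences for $r$.}
The form $r_{d+k}=\xi_P(\Phi)$ is singular at each node. By lemma \ref{t3.3} (b),
$$r_{d+k}=b\,\Phi\qquad\textup{with }b\in S_k.$$
On the line $P$ one has $\varphi_P(tp)=tp+O(t^{k+2})$, and the gradient of $f$
at $tp$ is $O(t^d)$. So $r(tp)=O(t^{d+k+2})$, that is, $r_{d+k+1}$ vanishes on
$Z$. It remains to prove $b=0$.

The linearization of $\xi_P$ at $p$ kills $p$ and acts on the plane $\C^3/\C p$.
Because $\xi_P(\Phi)=b\Phi$, it multiplies the nondegenerate Hessian form of
$\Phi$ on this plane infinitesimally by $b(p)$. So its trace is
$\dv\xi_P(p)=b(p)$. Now \eqref{6.1} and lemma \ref{t3.3} (a) give
\begin{equation}\label{6.2}
\psi[1]_f=[a']_g\qquad\textup{with }a'\equiv1+b\bmod\mmm^{k+1}.
\end{equation}

{\bf Step 3, the periods over $A$.}
By Euler's formula, $g$ differs from $f((1+b(x)/d)\,x)$ only by an element of
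$\mmm^{d+2}$. So $f$ is joined to $g$ by a path of coordinate changes which are
tangent to the identity, followed by a segment as in lemma \ref{t3.1} (b). Let
$\iota$ be the parallel transport along this path, and let $\rho=\iota^{-1}\psi$.
Then $\rho$ respects $\gr\LL(f)$, so it has finite order by theorem
\ref{t2.1} (d). The map $\iota$ is the identity on $H_2(F_\Phi,\Z)$. As in
\eqref{5.3}, $\rho(A)=A$ and
$\langle\rho\gamma,b\rangle=\langle\gamma,b\rangle$ for $\gamma\in A$.

For $\gamma\in A$ let $\pi(\gamma)$ be the coefficient of $\tau^{\alpha_k}$ in
$\Pi^f(\gamma,1)$. By \eqref{2.1} and \eqref{4.1}, passing from $f$ to $g$ adds
$-\frac{k+3}d\langle\gamma,b\rangle$ to this coefficient. Passing from $1$ to $a'$
adds $\langle\gamma,b\rangle$. So \eqref{5.1} and \eqref{6.2} give
$$\pi(\gamma)=\pi(\rho\gamma)+\Big(1-\frac{k+3}{d}\Big)\langle\gamma,b\rangle.$$
Summing over the $\rho$-orbit of $\gamma$ shows $\langle\gamma,b\rangle=0$. By
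lemma \ref{t3.3} (c), $b=0$.
\end{proof}

By induction we may now assume $r\in\mmm^{2e+1}$. The next lemma uses affine
coordinates on a space of Brieskorn lattices, in the manner of M.~Saito
\cite{Sa89} and Hertling \cite{He99}. The map $\psi$ is known only on a part of the
cohomology, so only those coordinates which belong to this part can be used.

\begin{lemma}\label{t6.2}
Let $r\in\mmm^l$ with $l\geq2e+1$. After a coordinate change in $f$ which is
tangent to the identity, $r\in\mmm^{l+1}$.
\end{lemma}

\begin{proof}
By \eqref{3.2}, $l\geq d+5$ and $3d-5-l\leq2e$. Put $f_t=f+tr$ and
$\LL_t=\LL(f_t)$, and identify the Milnor lattices of all $f_t$. Then $\psi$
becomes an automorphism $\rho$ with $\rho\LL_0=\LL_1$. By lemma \ref{t3.1} (b),
$G:=\gr\LL_t$ is constant. So $\rho G=G$, and $\rho$ has finite order.

The graded Lagrangian complements of $G$ in $\VV$ form an affine space. By
averaging, one of them, $W$, is $\rho$-invariant. It is also a complement of each
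$\LL_t$. For $u\in G$ let $\sigma_t(u)$ be the unique element of
$\LL_t\cap(u+W)$. Define
$$\beta_t(u,v):=\omega(\sigma_t(u),v)\qquad\textup{for }u,v\in G.$$
Since $\sigma_1\rho=\rho\sigma_0$, one has $\beta_1(u,v)=\beta_0(u,v)$ whenever
$u$ and $v$ are fixed by $\rho$.

Let $a\in S_i$ with $i\leq e$. Take the sum of the components of $[a]_f$ of orders
$\leq\alpha_i$, and let $u$ be its projection to $G$ along $W$. Then $\rho u=u$,
by definition \ref{t5.1} (iii) and lemma \ref{t3.1}. The element
$\sigma_t(u)-[a]_{f_t}$ of $\LL_t$ has a projection to $G$ of order $>\alpha_i$.
Its lowest component lies in $G$, so it has itself order $>\alpha_i$. By lemma
\ref{t3.1} (a),
$$\sigma_t(u)=[a_t]_{f_t}\qquad\textup{with }a_t\in a+\mmm^{i+1}.$$
Define $v$ and $b_t$ in the same way from $b\in S_j$ with $j\leq e$.

The derivative $\ppp_t\sigma_t(u)$ lies in $W$. By \eqref{2.1} it is congruent to
$-\ppp_\tau[ra_t]_{f_t}$ modulo $\LL_t$. As $W$ and $\LL_t$ are Lagrangian,
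theorem \ref{t2.1} (c) gives
$$\ppp_t\beta_t(u,v)=\omega(\ppp_t\sigma_t(u),\sigma_t(v))
=-\Res_{f_t}(r\,a_tb_t).$$
Suppose $l+i+j\geq3d-6$. Then $\Res_{f_t}$ can be replaced by $\Res_f$, by lemma
\ref{t3.2} (c). Integration yields
\begin{equation}\label{6.3}
\int_0^1\Res_f(r\,a_tb_t)\,\ddd t=0.
\end{equation}

By lemma \ref{t3.2} (b), the functional $\Res_f(r\,\cdot\,)$ vanishes on
$\mmm^{3d-4-l}$. The products $ab$ with $i,j\leq e$ span all forms of degrees
$\leq2e$. Apply \eqref{6.3} first with $i+j=3d-5-l$ and then with $i+j=3d-6-l$,
as far as these numbers are nonnegative. Each time the integrand is the constant
$\Res_f(rab)$. We obtain
\begin{equation}\label{6.4}
\Res_f(r\cdot\mmm^{3d-6-l})=0.
\end{equation}

Write $\ppp_if(x)-\ppp_if(x')=\sum_jh_{ij}\cdot(x_j-x'_j)$ with $h_{ij}$ of order
$\geq d-2$ in $(x,x')$. Expand $\det(h_{ij})=\sum_N D_N(x)\,(x')^N$, where $N$ runs
through the multi-indices. Then $D_N\in\mmm^{3d-6-|N|}$. This determinant is the
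reproducing kernel of the residue pairing \cite{SS75}, that is,
$$r\equiv\sum_N\Res_f(r\,x^N)\,D_N\quad\bmod J_f.$$
By \eqref{6.4} only terms with $|N|\leq3d-7-l$ occur, and they lie in $\mmm^{l+1}$.
By lemma \ref{t3.2} (b), $r\equiv\xi(f)$ modulo $\mmm^{l+1}$ for a vector field
$\xi$ with coefficients in $\mmm^{l-d}$. Since $(d-2)+2(l-d)\geq l+1$, it follows
that $f\circ(\id+\xi)\equiv g$ modulo $\mmm^{l+1}$.
\end{proof}

\noindent
{\bf Proof of theorem \ref{t1.3} (a):}
Proposition \ref{t5.2} and the lemmas \ref{t6.1} and \ref{t6.2} give
$g\equiv f$ modulo any prescribed power of $\mmm$, after coordinate changes. By
finite determinacy, one more coordinate change which is tangent to the identity
gives $g=f$. \hfill$\Box$

\section{Examples: Nodal curves and line arrangements}\label{c7}

\begin{examples}\label{t7.1}
(i) Let $C$ be nodal, and let $g_i$ be the geometric genus of $C_i$. Then
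$n_i=(d-3)d_i+2-2g_i$. So the condition on $n_i$ in definition \ref{t1.2} reads
$2g_i<md_i$. If all components are rational, one can take $m=1$ and any
$d\geq12$.

(ii) Let $C_0$ be a reduced curve of degree $d_0$ with quasihomogeneous singular
points. Choose an odd $m\geq d_0$, and add general lines until the degree $d$ is
at least $8m+4$. An old component has $n_i\geq(d-d_0)d_i$, and a new line has
$n_i=d-1$. So the new curve is admissible.

(iii) By the proof below, the jets of the members of a $\mu$-homotopy class in
theorem \ref{t1.3} (b) form an open subset in the product of an equisingular
stratum of forms $\Phi$ with an affine space. The strata of line arrangements can
be singular \cite{Mn88}, and adding general lines preserves this. So the theorem
applies to classes with singular $\mu$-constant strata. The existence of such
strata was first shown by Luengo \cite{Lu87}, with superisolated singularities.
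\end{examples}

\noindent
{\bf Proof of theorem \ref{t1.3} (b):}
By theorem \ref{t2.1} (b) and proposition \ref{t3.4}, all members of a
$\mu$-constant family through $f$ are superisolated of degree $d$, and their
tangent cones have constant total Milnor number. By the non-splitting theorem of
Gabrielov, Lazzeri and L\^e, each singular point of these curves moves in a
$\mu$-constant family. So the curves form an equisingular family. The numbers
$d_i$ and $n_i$ and the topological types of the singular points are constant.
Simple singularities and the singular points of line arrangements are
quasihomogeneous. Thus all tangent cones in the class are admissible, and part (a)
applies to all members. \hfill$\Box$

\medskip
\noindent
{\bf Proof of theorem \ref{t1.3} (c):}
All members of the class have a tangent cone of the same kind. By part (b) and
\cite[lemma 5.5]{He11}, it remains to show that any automorphism of $ML(f)$ which
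respects $H_0''(f)$ is, up to sign, induced by a symmetry of $f$. The sections
\ref{c5} and \ref{c6} with $g=f$ reduce this to the following claim: if
$(f,f,\rho)$ is normalized, then $\rho=\id$.

The order of $\rho$ is finite. We will use Minkowski's lemma: an automorphism of
finite order of a lattice is trivial if it is trivial modulo an integer $\geq3$.
By \eqref{4.3} there are three kinds of eigenvalues $\epsilon$ of $M_h$.

{\bf Case 1,} $\epsilon^{d+1}=1$ and $\epsilon\neq1$: These eigenspaces are spanned
modulo $\Rad$ by the classes $M_h^i\gamma_P$. So $\rho$ is trivial on them, by
definition \ref{t5.1} (ii).

{\bf Case 2,} $\epsilon=1$: Put $U=\P^2-C$. By Hattori's theorem \cite{Ha75}, $U$ is
homotopy equivalent to the $2$-skeleton of a torus of dimension $d-1$, whose
$1$-cells are meridians. The small tori around the nodes generate $H_2(U,\Z)$.
Their preimages under the $d$-fold covering $F_\Phi\to U$ are, up to sign, the
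classes $T_P=\sum_{i=0}^dM_h^i\gamma_P$. So the $T_P$ generate
$\Rad\otimes\Z[\frac1d]$. Definition \ref{t5.1} (ii) gives
$\rho T_P\in T_P+(d+1)\Rad$. By Minkowski's lemma $\rho$ is trivial on $\Rad$. The
image of $\rho-\id$ is invariant under $M_h$ and meets $\Rad$ only in $0$. So $\rho$
is trivial on the whole generalized eigenspace for $1$.

{\bf Case 3,} $\epsilon^d=1$ and $\epsilon\neq1$: These generalized eigenspaces lie
in $A\otimes\C$. Put $R=\Z[t]/(t^d-1)$. By Hattori's theorem, the homology of
$F_\Phi$ is computed by the part in degrees $\leq2$ of the Koszul complex over $R$
on $d-1$ copies of $t-1$. This is isomorphic to the Koszul complex on
$(t-1,0,\dots,0)$. Hence
$$A\cong R^N\oplus\Z^{d-2}\qquad\textup{with }N=\tbinom{d-2}2,$$
where $t$ acts trivially on the second summand. As $\rho$ fixes all invariants, it
is given by a matrix $X(t)\in GL_N(R)$ with $X(1)=1$. Now $m=1$ gives $e=d-4$, and
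$\dim S_{d-4}=N$ and $\alpha_{d-4}=-1/d$. So \eqref{5.3} and lemma \ref{t3.3} (c)
show $X(\epsilon)=1$ for one primitive $d$-th root of unity $\epsilon$, and then for
all of them.

Suppose $X\neq1$. Passing to a power, we may assume that $X$ has prime order $q$.
The rank of the idempotent $\frac1q\sum_{i=0}^{q-1}X(\epsilon)^i$ can be computed
modulo any prime ideal which does not divide $q$. So it depends only on the
$q$-primary part of $\epsilon$. If $q\nmid d$, then $X(1)=1$ gives $X=1$.

Otherwise let $q^k$ be the exact power of $q$ in $d$. Then $X(\epsilon)=1$ for the
primitive $q^k$-th roots of unity. It remains to consider $X$ over
$R'=\Z[t]/(t^{q^{k-1}}-1)$. The $q^k$-th cyclotomic polynomial maps to $q$ in $R'$,
so $X\equiv1$ modulo $q$ over $R'$. For odd $q$, Minkowski's lemma gives $X=1$ over
$R'$. For $q=2$, the matrix $(1-X)/2$ is an idempotent over $R'$ which vanishes at
$t=1$. It is zero because $\textup{Spec}\,R'$ is connected. So $X(\epsilon)=1$ for
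all $d$-th roots of unity of $q$-power order, and therefore for all $d$-th roots of
unity. This contradicts $X\neq1$. \hfill$\Box$

\begin{thebibliography}{ALM06}

\bibitem[AC75]{AC75} N. A'Campo: La fonction z\^eta d'une monodromie.
Comment. Math. Helv. {\bf 50} (1975), 233--248.

\bibitem[AGV88]{AGV88} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko:
Singularities of differentiable maps, volume II. Birkh\"auser, 1988.

\bibitem[Ar94]{Ar94} E. Artal Bartolo: Forme de Jordan de la monodromie des
singularit\'es superisol\'ees de surfaces. Mem. Amer. Math. Soc. {\bf 109} (1994),
no. 525.

\bibitem[ALM06]{ALM06} E. Artal Bartolo, I. Luengo, A. Melle Hern\'andez:
Superisolated surface singularities. In: Singularities and computer algebra.
London Math. Soc. Lecture Note Ser. {\bf 324}, 2006, 13--39.

\bibitem[GH17]{GH17} F. Gauss, C. Hertling: $\mu$-constant monodromy groups and
Torelli results for marked singularities, for the unimodal and some bimodal
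singularities. arXiv:1511.08660.

\bibitem[GH18]{GH18} F. Gauss, C. Hertling: $\mu$-constant monodromy groups and
Torelli results for the quadrangle singularities and the bimodal series.
J. Singul. {\bf 18} (2018), 119--214.

\bibitem[Ha75]{Ha75} A. Hattori: Topology of $\C^n$ minus a finite number of affine
hyperplanes in general position. J. Fac. Sci. Univ. Tokyo {\bf 22} (1975),
205--219.

\bibitem[He99]{He99} C. Hertling: Classifying spaces for polarized mixed Hodge
structures and for Brieskorn lattices. Compositio Math. {\bf 116} (1999), 1--37.

\bibitem[He02]{He02} C. Hertling: Frobenius manifolds and moduli spaces for
singularities. Cambridge Tracts in Mathematics {\bf 151}, 2002.

\bibitem[He11]{He11} C. Hertling: $\mu$-constant monodromy groups and marked
singularities. Ann. Inst. Fourier {\bf 61} (2011), 2643--2680.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori: Birational geometry of algebraic
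varieties. Cambridge Tracts in Mathematics {\bf 134}, 1998.

\bibitem[La77]{La77} H.B. Laufer: On $\mu$ for surface singularities.
Proc. Sympos. Pure Math. {\bf 30}, part 1 (1977), 45--49.

\bibitem[Lu87]{Lu87} I. Luengo: The $\mu$-constant stratum is not smooth.
Invent. Math. {\bf 90} (1987), 139--152.

\bibitem[Mn88]{Mn88} N.E. Mn\"ev: The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties.
Lecture Notes in Math. {\bf 1346}, 1988, 527--543.

\bibitem[Sa89]{Sa89} M. Saito: On the structure of Brieskorn lattice.
Ann. Inst. Fourier {\bf 39} (1989), 27--72.

\bibitem[Sa16]{Sa16} M. Saito: Bernstein-Sato polynomials for projective
hypersurfaces with weighted homogeneous isolated singularities.
arXiv:1609.04801.

\bibitem[SS75]{SS75} G. Scheja, U. Storch: \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten. J. Reine Angew. Math. {\bf 278/279} (1975),
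174--190.

\bibitem[Si90]{Si90} D. Siersma: The monodromy of a series of hypersurface
singularities. Comment. Math. Helv. {\bf 65} (1990), 181--197.

\bibitem[Va82]{Va82} A.N. Varchenko: Asymptotic Hodge structure in the vanishing
cohomology. Math. USSR Izv. {\bf 18} (1982), 469--512.

\end{thebibliography}

\end{document}
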